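# Modified $F(R)$ Hořava-Lifshitz gravity: a stable passage from inflation to late-time acceleration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that modified $F(R)$ Hořava-Lifshitz gravity has solutions which leave an inflationary de Sitter phase, decelerate, and end in a late-time de Sitter attractor, with no ghost or gradient instability on the way. A necessary condition and a sufficient condition for a passage between two de Sitter phases are derived for general $F$. The cubic model originally proposed for this purpose never admits such a passage when its Einstein term has the usual sign, while a quartic model admits one for any two Hubble rates. Stability requires giving up projectability. With a lapse-gradient term of coefficient $\eta$, both scalar modes are healthy exactly for $\lambda>1$ and $0<\eta<\mu(4-\mu)/2$. In this range the linear perturbations obey a bound uniform in wavelength and in future time. The same upper limit on $\eta$ is the sharp threshold of a nonlinear inequality for inhomogeneous universes. Finally, an action is given in which all modes have $z=3$ scaling and the stability bound still holds.

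## I. Introduction

The universe appears to have passed through two periods of accelerated expansion, at very different energy scales. One aim of modified gravity is to obtain both from a single action (see [1] for a review). For this, two accelerating solutions are not enough. The field equations must carry the universe from the first to the second, and the connecting solution must be stable against inhomogeneous perturbations.

Hořava-Lifshitz gravity [2] trades local Lorentz invariance for better ultraviolet behaviour. Chaichian, Nojiri, Odintsov, Oksanen and Tureanu [3] constructed an $F(R)$ version with two couplings $\lambda,\mu$ and a projectable lapse, $N=N(t)$. They showed that its constraints are consistent and found two de Sitter solutions for a cubic $F$. They proposed to identify these with inflation and dark energy, leaving the connection to a numerical calculation. Later work treated power-law models [4], as well as reconstruction and the limiting regimes of realistic models [5]. Sáez-Gómez [6] analysed homogeneous perturbations and noted that a study of the phase space was still needed to connect the epochs.

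The perturbations raise a separate difficulty. Already for linear $F$, the projectable theory has a scalar ghost or a gradient instability [7], a problem still under study [8]. Simply dropping projectability makes the $F(R)$ theory inconsistent [9]. For linear $F$, Blas, Pujolàs and Sibiryakov [10] found a remedy in terms containing $a_i=\partial_i\ln N$, and the cosmological perturbations of that theory were studied in [11]. Klusoň [12] wrote down the corresponding $F(R)$ action and its constraints. To our knowledge, neither its stable range of couplings nor the evolution of its perturbations has been determined.

In this paper we treat both questions analytically. Section II gives the FRW equations and the exact range of healthy couplings. Section III shows that the boundary of this range also has a nonlinear meaning. Section IV gives criteria for a connecting solution, decides the cubic model of [3], and constructs models that work. Section V proves linear stability at all wavelengths, and Section VI extends the proof to an action with $z=3$ scaling.

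## II. Modified $F(R)$ Hořava-Lifshitz gravity without projectability

We use the ADM variables $N,N^i,g_{ij}$. The unit normal is $n^\rho$, the extrinsic curvature is $K_{ij}$, the spatial Laplacian is $\Delta$, and $\nabla_n=N^{-1}(\partial_t-N^i\partial_i)$ on scalars. The action is

$$
\begin{aligned}
S&=\int dt\,d^3x\,\sqrt g\,N F(\tilde R),\\
\tilde R&=K^{ij}K_{ij}-\lambda K^2+2\mu\nabla_\rho\left(n^\rho\nabla_\sigma n^\sigma-n^\sigma\nabla_\sigma n^\rho\right)+R^{(3)}+\eta\,a_ia^i-\mathcal V .
\end{aligned}\tag{1}
$$

Until Section VI we take $\mathcal V=C_{ij}C^{ij}/M^4$, where $C_{ij}$ is the Cotton tensor. For $N=N(t)$ this is the theory of [3] with its $z=3$ potential, and with $R^{(3)}$ included as in [5]. For general $N$ it belongs to the class of [12].

We assume that $F$ is smooth and $\mu\neq0$. An open interval of values of $\tilde R$ is called *regular* if $F'>0$ and $F''\neq0$ on it. The first condition says that the graviton is not a ghost. The second is also assumed in the Hamiltonian analysis of [3].

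On a regular interval put $A=\tilde R$, $B=F'(A)$ and $V(B)=AF'(A)-F(A)$. After integration by parts, (1) is equivalent to

$$
S=\int dt\,d^3x\sqrt g\,N\Big\{B\big[K^{ij}K_{ij}-\lambda K^2-2\mu K\nabla_n\ln B+R^{(3)}+\eta a_ia^i+2\mu a^i\partial_i\ln B-\mathcal V\big]-V\Big\}.\tag{2}
$$

For $\lambda\ne1/3$ define

$$
\alpha=\frac{3\lambda-1}{2},\qquad \nu=\frac\mu\alpha,\qquad \kappa=\frac{3\nu}{2}-1,\qquad \psi=\frac\nu2\ln B,\qquad \Theta=K+3\nabla_n\psi .\tag{3}
$$

The first three terms in the square bracket of (2) equal $\sigma^{ij}\sigma_{ij}-\frac{2\alpha}3\Theta^2+6\alpha(\nabla_n\psi)^2$, where $\sigma_{ij}$ is the traceless part of $K_{ij}$. In the variables $\hat g_{ij}=B^\nu g_{ij}$ and $\hat N=B^\kappa N$, these terms and $V$ become

$$
\sqrt{\hat g}\,\hat N\Big[\hat\sigma^{ij}\hat\sigma_{ij}-\frac{2\alpha}3\hat K^2+6\alpha(\nabla_{\hat n}\psi)^2-6\alpha\,u(\psi)\Big],\qquad u=\frac{B^{1-3\nu}V}{6\alpha}.\tag{4}
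$$

Anisotropic rescalings of this type were considered in [13]. The exponents chosen here remove the mixing between $K$ and $\nabla_nB$.

Consider the spatially flat FRW metric with $N=1$, scale factor $a$ and $H=\dot a/a$. Put $\hat a=ae^\psi$, $d\tau=B^\kappa dt$ and $h=\hat a'/\hat a$. A prime denotes $d/d\tau$, except on functions such as $F$ whose argument is a curvature. Then

$$
H=B^\kappa(h-\psi'),\qquad A=6\alpha\big[(3\nu-1)H^2+\nu\dot H\big].\tag{5}
$$

A minimally coupled fluid with $p_i=w_i\rho_i$ adds to $u$ the term

$$
r_i=\frac{B^{1-3\nu}\rho_i}{6\alpha}\propto\hat a^{-3(1+w_i)}e^{d_i\psi},\qquad d_i=\frac2\nu-3+3w_i .
$$

Varying $\hat N$, $\psi$ and $\hat a$ gives

$$
\begin{gathered}
h^2=\psi'^2+u+\sum_ir_i,\qquad \psi''+3h\psi'+\frac12\Big(u_\psi+\sum_id_ir_i\Big)=0,\\
h'=-3\psi'^2-\frac32\sum_i(1+w_i)r_i .
\end{gathered}\tag{6}
$$

These equations contain neither $\eta$ nor $\mathcal V$, and they are equivalent to the FRW equations of [3]. The integration constant of the projectable theory [14] can be counted as one more dust component.

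We now find the couplings for which short scalar waves propagate properly. Write $g_{ij}=a^2e^{2\zeta}\delta_{ij}$ and $N=e^f$. Let $\phi$ be the perturbation of $\ln B$, and let $s=\partial_iN^i$ for a longitudinal shift. The Cotton tensor vanishes for this metric. For a mode of wave number $k$, the quadratic terms of (2) with two derivatives on the perturbations are $a^3B$ times

$$
3(1-3\lambda)\dot\zeta^2-2(1-3\lambda)\dot\zeta s+(1-\lambda)s^2-2\mu(3\dot\zeta-s)\dot\phi+\frac{k^2}{a^2}G,
$$

where

$$
G=2\zeta^2+4\zeta(f+\phi)+\eta f^2+2\mu f\phi .\tag{7}
$$

We leave aside the degenerate values $\lambda=1$ and $\eta=0$. Eliminating $s$ and $f$, and setting $X=2\zeta+\mu\phi$, we obtain

$$
6\dot\zeta^2+\frac{\dot X^2}{\lambda-1}-\frac{k^2}{a^2}\Pi ,\tag{8}
$$

$$
\Pi=\frac{X^2}\eta-2\zeta^2-4\zeta\phi=\frac1\eta\Big(X-\frac{2\eta}\mu\zeta\Big)^2+\frac{2}{\mu^2}\big[\mu(4-\mu)-2\eta\big]\zeta^2 .\tag{9}
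$$

The two squared speeds therefore satisfy

$$
c_+^2+c_-^2=\frac{4-\mu}{3\mu}+\frac{\lambda-1}\eta,\qquad c_+^2c_-^2=\frac{(\lambda-1)\,[\mu(4-\mu)-2\eta]}{3\mu^2\eta}.\tag{10}
$$

Both quadratic forms in (8) have been written as sums of squares, so their signs can be read off. *For every $F$ and every regular vacuum FRW background, the two scalar modes have positive kinetic energy and positive squared speed at short wavelengths if and only if*

$$
\lambda>1,\qquad 0<\eta<\tfrac12\,\mu(4-\mu).\tag{11}
$$

For linear $F$ the known conditions are $0<\eta<2$, together with $\lambda>1$ or $\lambda<1/3$ [10]. A nonlinear $F$ removes the branch $\lambda<1/3$, requires $0<\mu<4$, and lowers the limit on $\eta$ unless $\mu=2$.

In the projectable theory $f=0$, which amounts to dropping $X^2/\eta$ from $\Pi$. There is then a ghost for $\lambda<1$. For $\lambda>1$ one has $c_+^2c_-^2=-2(\lambda-1)/(3\mu^2)<0$, so one mode grows at a rate proportional to $k$. No choice of $F$ or $\mu$ removes this instability.

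## III. Hamiltonian formalism

Let the spatial slices be closed and connected, and let $\lambda>1/3$ and $\eta>0$. The term $\eta a_ia^i$ contains no velocities. The momenta $\pi^{ij},\pi_B$ and the momentum constraint $\mathcal H_i$ are therefore those of [3]. With $N=\chi^2$, the Hamiltonian of (2) is $-Q[\chi]+\int d^3x\,N^i\mathcal H_i$, where

$$
\begin{aligned}
Q[\chi]&=\int d^3x\sqrt g\,\Big[4\eta B|\nabla\chi|^2+\big(BR^{(3)}-2\mu\Delta B-\mathcal E\big)\chi^2\Big],\\
\mathcal E&=B\Big[\sigma^{ij}\sigma_{ij}-\frac{2\alpha}3\Theta^2+6\alpha(\nabla_n\psi)^2+\mathcal V\Big]+V+\rho .
\end{aligned}\tag{12}
$$

The velocities in $\mathcal E$ are expressed through the momenta, so $\mathcal E$ does not depend on $N$.

The lapse can now be found as Donnelly and Jacobson did for linear $F$ [15]. The form $Q$ defines a Schrödinger operator. Its lowest eigenvalue $e_0$ is simple, and only the corresponding eigenfunction is positive. The constraint $\delta Q/\delta\chi=0$ thus has a positive solution exactly when $e_0=0$, and this solution is unique up to a time-dependent factor.

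By first-order perturbation theory, the evolution is generated by a multiple of $e_0$ together with $\mathcal H_i$. Since $e_0$ is invariant under spatial diffeomorphisms, these constraints are first class and no others arise. The fourteen variables $g_{ij},\pi^{ij},B,\pi_B$ then describe $(14-6)/2=4$ degrees of freedom per point, subject to one global constraint.

The condition $e_0=0$ also implies $Q[\chi]\ge0$ for every trial function. Choose $\chi^2=\Psi^2/B$ with $\Psi>0$, and write $f=\ln\chi^2$ and $w=\ln\Psi^2$. Then

$$
Q=\int d^3x\sqrt g\,\Psi^2\Big[R^{(3)}-(2\mu-\eta)|\nabla f|^2+2\mu\nabla f\cdot\nabla w-\frac{\mathcal E}B\Big].
$$

If $\eta\le\mu(4-\mu)/2$, then $2\mu-\eta\ge\mu^2/2$. The two gradient terms together are at most $\mu^2|\nabla w|^2/(2\mu-\eta)\le2|\nabla w|^2$. It follows that

$$
\int d^3x\sqrt g\,\Psi^2\frac{\mathcal E}B\le\int d^3x\sqrt g\,\big(8|\nabla\Psi|^2+R^{(3)}\Psi^2\big).\tag{13}
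$$

Suppose that the slice admits no metric of positive scalar curvature, as is the case for the three-torus [16]. Take for $\Psi$ the ground state of $-8\Delta+R^{(3)}$. Its eigenvalue cannot be positive, since $\Psi^4g_{ij}$ would then have positive scalar curvature. *Hence, for $0<\eta\le\mu(4-\mu)/2$, every solution of the constraints on such a slice satisfies*

$$
\frac{2\alpha}3\int d^3x\sqrt g\,\Psi^2\Theta^2\ \ge\int d^3x\sqrt g\,\Psi^2\Big[\sigma^{ij}\sigma_{ij}+6\alpha(\nabla_n\psi)^2+\mathcal V+\frac{V+\rho}B\Big].\tag{14}
$$

In particular, for $\rho\ge0$ each slice contains a point where the local rate $h=B^{-\kappa}\Theta/3$ obeys $h^2\ge u$, however large the inhomogeneities are.

The limit on $\eta$ cannot be raised. If $\eta>\mu(4-\mu)/2$, choose $(\zeta_0,\phi_0)$ with $\Pi<0$. On the torus take vacuum data with zero momenta and

$$
g_{ij}=\ell^2e^{2\epsilon\zeta_0\cos x^1}\delta_{ij},\qquad B=B_0e^{\epsilon\phi_0\cos x^1},\qquad V(B_0)>0 .
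$$

With $V$ omitted from $Q$, second-order perturbation theory amounts to minimizing (7) over $f$. The lowest eigenvalue is then $B_0\ell^{-2}[-\epsilon^2\Pi/2+O(\epsilon^3)]$, which is positive for small fixed $\epsilon$. With $V$ restored, $e_0$ is positive for small $\ell$ and negative for large $\ell$. It vanishes in between, and this gives a solution of all constraints with $\Theta=0$ and $V>0$, in violation of (14).

The linear stability limit is therefore also the exact threshold of (14). The use of spatial topology here follows arguments known in general relativity [17]. A related conformal argument gives the positive energy theorem of [18].

## IV. FRW cosmology: from inflation to late-time acceleration

Differentiating $u$, we find

$$
\frac{du}{dA}=\frac{F''\,W}{6\alpha\,(F')^{3\nu}},\qquad W(A)=AF'-(3\nu-1)V=(2-3\nu)AF'+(3\nu-1)F .\tag{15}
$$

By (5) and (6), the de Sitter solutions are the zeros of $W$ at which $u>0$, and they have $A=6\alpha(3\nu-1)H^2$.

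We call a vacuum solution *unifying* if it tends to a de Sitter solution $(A_I,H_I)$ as $t\to-\infty$ and to another one $(A_L,H_L)$ as $t\to+\infty$, with $H_I>H_L>0$. The solution and its two limits must lie in one regular interval.

Along such a solution $h$ decreases, and $h^2=u$ at both ends. *A necessary condition for a unifying solution is therefore*

$$
\frac1\alpha\int_{A_L}^{A_I}\frac{F''\,W}{(F')^{3\nu}}\,dA>0 .\tag{16}
$$

For a sufficient condition, let $\lambda>1/3$ and $\nu>1/3$. Suppose that there are numbers $0<A_*<A_L<A_I$ such that

- (a) $F'>0$ and $F''>0$ on $[A_*,A_I]$;
- (b) the only zeros of $W$ in this interval are $A_L$ and $A_I$, both are simple, and $W>0$ between them;
- (c) $u(A_*)>u(A_I)$.

Then $u$ has a positive nondegenerate minimum $h_L^2$ at $A_L$ and a nondegenerate maximum $h_I^2$ at $A_I$.

Consider any solution of (6) with $\rho_i\ge0$ and $w_i>-1$ for which, at some time,

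$$
A_*<A<A_I,\qquad 0<h<h_I .\tag{17}
$$

Since $h$ does not increase and $u\le h^2$, the solution never reaches $A_*$ or $A_I$, and $h\ge h_L$. The first equation of (6) bounds $\psi'$ and the $r_i$. The orbit thus stays in a compact set and exists for all later $\tau$.

By LaSalle's invariance principle, its limit set is an invariant subset of $\{h'=0\}$. On such a set $\psi'=r_i=0$, and hence $u_\psi=0$. The solution therefore converges to the de Sitter point $A_L$. This use of the expansion rate as a Lyapunov function is familiar from scalar field cosmology [19].

In vacuum, $A_I$ is a hyperbolic saddle of the system for $(\psi,\psi')$. One branch of its unstable manifold enters the region (17). Along this branch $B$ stays between positive constants, so $t$ covers the whole real line. Also $H>0$, because $h^2-\psi'^2=u>0$.

*Under conditions (a)–(c) there is a unifying solution, and it expands at all times. Every solution satisfying (17), with or without matter, tends to the same late-time de Sitter universe.*

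To apply these criteria to polynomials, note that the linear map $F\mapsto W$ multiplies $A,A^2,A^3,A^4$ by

$$
1,\qquad 3-3\nu,\qquad 5-6\nu,\qquad 7-9\nu ,\tag{18}
$$

respectively. We write $x=1/A_L$ and $y=1/A_I$.

The model of [3] is

$$
F=\varsigma\,(A+\beta A^2+\gamma A^3),\qquad\varsigma=\pm1,\tag{19}
$$

where $\varsigma=+1$ is the usual sign of the Einstein term. For $\lambda=1/3$, the Friedmann equation $6\alpha BH^2+6\mu H\dot B=V$ requires $V=\varsigma A^2(\beta+2\gamma A)=0$ at a de Sitter point. Since $A=18\mu H^2$ there, at most one such point exists.

For $\lambda\neq1/3$, two de Sitter solutions require $W=\varsigma A(1-xA)(1-yA)$, with $x$ and $y$ both of the sign of $\alpha(3\nu-1)$. By (18), this forces $\nu\ne1$, $\nu\neq5/6$ and

$$
\beta=\frac{x+y}{3(\nu-1)},\qquad\gamma=-\frac{xy}{6\nu-5}.
$$

As $A$ runs from $A_L$ to $A_I$ we have $\varsigma W\,dA<0$. Since $F''$ has a fixed sign, (16) requires $\varsigma\alpha F''<0$. At the midpoint of the interval,

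$$
\varsigma\alpha F''\Big(\frac{A_L+A_I}2\Big)=\frac{\alpha(3\nu-1)(x+y)}{3(\nu-1)(6\nu-5)}.\tag{20}
$$

The numerator is positive, so $5/6<\nu<1$. In this range $\beta A<0$ and $\gamma<0$. At either de Sitter point, $W=0$ gives $F'=\varsigma(3\nu-1)(\beta A+2\gamma A^2)$, which is positive only for $\varsigma=-1$.

Conversely, let $\lambda>1/3$, $5/6<\nu<1$ and $\varsigma=-1$. Then $F$ is convex for $A>0$ and has a negative minimum below $A_L$. As this minimum is approached from above, $B\to0$ while $V$ tends to a positive value. Thus $u\to\infty$, and (a)–(c) hold.

*With the usual sign of the Einstein term, the cubic model has no unifying solution for any $\lambda$, $\beta$, $\gamma$ and $\mu\neq0$. For $\lambda>1/3$, a cubic model with two de Sitter solutions has a unifying solution exactly when $5/6<\nu<1$ and its Einstein term has the opposite sign.*

One more power of $\tilde R$ removes the obstruction. Prescribe any $H_I>H_L>0$ and any $\lambda>1/3$. Choose $\nu>1$ so close to $1$ that

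$$
\Big(\frac{H_I}{H_L}+\frac{H_L}{H_I}\Big)^2<\frac{8(6\nu-5)^2}{9(\nu-1)(9\nu-7)} .\tag{21}
$$

Let $F_b$ be the quartic polynomial determined through (18) by

$$
W=A(b-A)(1-xA)(1-yA).\tag{22}
$$

It has $F_b(0)=0$ and $F_b'(0)=b$. For $b=0$,

$$
F_0=\frac{A^2}{3(\nu-1)}-\frac{(x+y)A^3}{6\nu-5}+\frac{xy\,A^4}{9\nu-7}.
$$

Inequality (21) says that $F_0''$ has negative discriminant, so $F_0''>0$ everywhere. As $A\to0^+$ we have $u\propto A^{3-3\nu}\to\infty$, so some $A_*\in(0,A_L)$ satisfies (c). Both properties persist for small $b\in(0,A_*)$, and (b) follows from (22). Dividing by $b$ gives a model of the form $\tilde R+\beta\tilde R^2+\gamma\tilde R^3+\gamma_4\tilde R^4$.

*Among polynomials with $F(0)=0$ and $F'(0)>0$, the lowest degree that admits a unifying solution is four. At this degree both Hubble rates can be prescribed freely.*

For a large hierarchy, (21) puts $\nu$ very close to $1$. The next model works for every $\nu>1$, and it can be shown to decelerate between the two phases. It combines the $R^2$ term with the exponential term known from ordinary $F(R)$ gravity [20]:

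$$
F=(1+b)A-R_0\big(1-e^{-A/R_0}\big)+\beta A^2,\qquad\beta,R_0>0 .\tag{23}
$$

For $b>0$ it has $F(0)=0$, and $F',F''>0$ for all $A\ge0$. We assume $\lambda>1/3$ and

$$
\theta\equiv12(\nu-1)(3\nu-1)\beta R_0<\frac{2\nu-1}{3\nu-1}\left[\frac{3(\nu-1)}{2(3\nu-1)}\right]^{6\nu-2},\tag{24}
$$

which implies $\theta<1$.

First let $b=0$. Then

$$
W=A-3(\nu-1)\beta A^2-R_0\,v(A/R_0),\qquad v(z)=(3\nu-1)(1-e^{-z})-(3\nu-2)ze^{-z}.
$$

From $dv/dz=e^{-z}[1+(3\nu-2)z]$ we get $0<v<3\nu-1$ for $z>0$. Put $A_d=2(3\nu-1)R_0$. The bounds on $v$ give $W>0$ at $A_d$ and at $A_d/\theta$, and $W<0$ for $A\ge2A_d/\theta$. Near the origin,

$$
W\simeq-3(\nu-1)\Big(\beta+\frac1{2R_0}\Big)A^2 .
$$

The third derivative of $W$ has only one zero. By Rolle's theorem, $W$ has at most four zeros counted with multiplicity, and two of them are at the origin. There are thus exactly two positive zeros, both simple, with

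$$
A_L<A_d<A_d/\theta<A_I<2A_d/\theta .\tag{25}
$$

Again $u\propto A^{3-3\nu}$ near the origin. Conditions (a)–(c) hold, and $H_I^2/H_L^2>1/\theta$.

To see the deceleration, follow the unifying solution until it first reaches $A_d$. On this stretch $(\hat a^3\psi')'=-\hat a^3u_\psi/2<0$, so $-h<\psi'<0$. Hence $(\ln h)'=-3\psi'^2/h>3\psi'$. Integrating and using (5), we get

$$
H>H_I\,(B/B_I)^{3\nu-1}.\tag{26}
$$

At $A_d$ we have $B>1/2$, while (25) gives $B_I<(3\nu-1)/[3(\nu-1)]$. Also $6\alpha H_I^2=A_I/(3\nu-1)$. Equations (24)–(26) then give $6\alpha(2\nu-1)H^2>A_d$. By (5), at that moment

$$
\nu\,\frac{\ddot a}a=\frac{A_d}{6\alpha}-(2\nu-1)H^2<0 .
$$

The zeros of $W$ are simple and all the inequalities are strict, so the conclusions persist for small $b>0$.

*For $\nu>1$, under condition (24) and for sufficiently small $b>0$, the model (23) has a solution which inflates, decelerates, and then accelerates forever. The ratio $H_I/H_L$ can be made arbitrarily large.*

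## V. Perturbations of the FRW solutions

We now assume (11) and (a)–(c). The background is the unifying solution, or any other vacuum solution satisfying (17). The analysis of Section II covers only short waves. Every mode eventually leaves that regime, so the complete quadratic action is needed.

The perturbations of $\psi$, $\ln\hat a$ and $\ln\hat N$ are

$$
\delta=\frac\nu2\phi,\qquad\hat\zeta=\zeta+\delta,\qquad n=f+\kappa\phi .
$$

The shift now refers to the time $\tau$, and we consider one real Fourier mode with $k\ne0$. The spatial gradient terms in (2) contribute exactly $6\alpha\hat a^3\varepsilon G$, with $G$ given by (7) and

$$
\varepsilon=\frac{k^2}{6\alpha\,a^2B^{2\kappa}} .\tag{27}
$$

To the required order, the terms (4) equal $6\alpha\hat a^3$ times

$$
e^{3\hat\zeta-n}\Big[\frac{s^2}{9\alpha}-\Big(h+\hat\zeta'-\frac s3-N^i\partial_i\hat\zeta\Big)^2+\big(\psi'+\delta'-N^i\partial_i\delta\big)^2\Big]-e^{3\hat\zeta+n}u(\psi+\delta).
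$$

We expand this expression and integrate by parts. The terms with undifferentiated $\hat\zeta$ cancel by (6). With $q=\hat\zeta'-s/3$, the quadratic part is

$$
\frac{(\hat\zeta'-q)^2}\alpha-q^2+2q(hn-3\psi'\delta)+(\delta'-\psi'n)^2-h^2n^2-u_\psi n\delta-\frac12u_{\psi\psi}\delta^2 .
$$

Eliminating $q$ and using $u_\psi+6h\psi'=-2\psi''$, we obtain

$$
\frac{L_2}{6\alpha\hat a^3}=\frac{(\hat\zeta'-hn+3\psi'\delta)^2}{\alpha-1}+(\delta'-\psi'n)^2+2\psi''n\delta-m^2\delta^2+\varepsilon G,\tag{28}
$$

where $m^2=\frac12u_{\psi\psi}-9\psi'^2$. This holds at every wavelength, without a slow-roll approximation.

Regard $G$ as a function of $(\hat\zeta,\delta,n)$, with subscripts denoting partial derivatives. The equations of motion of (28) are

$$
\begin{aligned}
\hat\zeta'&=(\alpha-1)P_1+hn-3\psi'\delta, &\quad P_1'+3hP_1&=\tfrac12\varepsilon G_{\hat\zeta},\\
\delta'&=P_2+\psi'n, & P_2'+3hP_2&=3\psi'P_1+\psi''n-m^2\delta+\tfrac12\varepsilon G_\delta ,
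\end{aligned}\tag{29}
$$

where the left column defines $P_1$ and $P_2$. The lapse equation is

$$
D\equiv hP_1+\psi'P_2-\psi''\delta=\varepsilon Y,\qquad Y\equiv\eta f+X .\tag{30}
$$

Solving it for $f$ gives the first-order Lagrangian $6\alpha\hat a^3(2P_1\hat\zeta'+2P_2\delta'-\mathcal H_2)$, with

$$
\mathcal H_2=(\alpha-1)P_1^2+P_2^2+\varepsilon\Pi+\frac{D^2}{\eta\varepsilon}-\frac{2DX}\eta+2\kappa\phi D-6\psi'\delta P_1+m^2\delta^2 .\tag{31}
$$

Since $\alpha>1$ and $\eta>0$, the part quadratic in the momenta is positive definite. There is thus no ghost at any wavelength or time.

We measure the size of a mode by

$$
\mathcal N_k=\hat\zeta^2+\delta^2+n^2+\frac{P_1^2+P_2^2}{1+\varepsilon}.\tag{32}
$$

Fix an initial time $\tau_0$. Below, $C$ denotes constants that may depend on the couplings, the background and $\tau_0$, but not on $k$ or $\tau$.

For $\tau\ge\tau_0$, the functions $B$, $h$ and $H$ lie between positive constants. The background and its derivatives converge exponentially, because $A_L$ is a hyperbolic sink. We split the evolution at the time $\tau_1$ when $k/a$ falls to a large fixed value $k_*$. If $k/a\le k_*$ initially, we set $\tau_1=\tau_0$.

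Consider first $\tau_0\le\tau\le\tau_1$. By (11), a constant linear canonical transformation brings the first three terms of (31) to the form $\sum_{j=\pm}(P_j^2+\omega_j^2z_j^2)$, with $\omega_j=c_j\sqrt\varepsilon$ for positive constants $c_j$ proportional to the speeds (10). Introduce the canonical amplitudes

$$
b_j=\hat a^{3/2}\,\frac{\omega_jz_j+iP_j}{\sqrt{2\omega_j}} .
$$

The remaining terms of (31) are of the types $P^2/\varepsilon$, $Pz$ and $z^2$, with bounded coefficients. The time dependence of the transformation adds terms proportional to $(\ln\hat a^3\omega_j)'P_jz_j$. Hamilton's equations therefore read

$$
ib_j'=\omega_jb_j+\sum_l\big(E_{jl}b_l+S_{jl}\bar b_l\big),\tag{33}
$$

where $E$ is Hermitian, $S$ is symmetric, and $E$, $S$, $S'$ are bounded uniformly in $k$.

It follows that $(|b|^2)'=2\,\mathrm{Im}\sum S_{jl}\bar b_j\bar b_l$. This term cancels in the derivative of

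$$
I=|b|^2+2\,\mathrm{Re}\sum_{j,l}\frac{S_{jl}\,\bar b_j\bar b_l}{\omega_j+\omega_l}.\tag{34}
$$

Only sums of frequencies occur in (34), so the two speeds are allowed to coincide. For large enough $k_*$ we have

$$
\tfrac12|b|^2\le I\le2|b|^2,\qquad |I'|\le C\varepsilon^{-1/2}I .
$$

Because $H$ is bounded below, $\int_{\tau_0}^{\tau_1}\varepsilon^{-1/2}d\tau\le C/k_*$. Thus $|b(\tau)|^2\le C|b(\tau_0)|^2$.

By (30), $n^2$ is bounded by a constant times the other terms of (32). Hence $|b|^2$ is comparable to $\hat a^3\sqrt\varepsilon\,\mathcal N_k$. The factor $\hat a^3\sqrt\varepsilon$ is comparable to the increasing function $ka^2$. Consequently $\mathcal N_k(\tau)\le C\mathcal N_k(\tau_0)$ up to $\tau_1$.

For $\tau\ge\tau_1$, the term $D^2/(\eta\varepsilon)$ in (31) becomes singular as $\varepsilon\to0$. We avoid it by using $Y$ as a variable. The background equations give $h'=-3\psi'^2$ and $\psi'''+3h\psi''+m^2\psi'=0$. With these, (29) implies

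$$
D'+3hD=\tfrac12\varepsilon\,(hG_{\hat\zeta}+\psi'G_\delta),
$$

and so

$$
Y'=-\Big(3h+\frac{\varepsilon'}\varepsilon\Big)Y+\frac12\big(hG_{\hat\zeta}+\psi'G_\delta\big).\tag{35}
$$

Now substitute

$$
P_1=\frac{\varepsilon Y-\psi'P_2+\psi''\delta}{h},\qquad n=\kappa\phi+\frac{Y-X}\eta .
$$

Equations (29) and (35) become a linear system $Z'=\mathsf A(\tau)Z$ for $Z=(\hat\zeta,Y,\delta,P_2)$, with no negative powers of $\varepsilon$. In this regime $|Z|^2$ is comparable to $\mathcal N_k$.

At late times $\varepsilon\to0$ and $\varepsilon'/\varepsilon\to-2h_L$, and $\mathsf A$ tends exponentially to a constant matrix $\mathsf A_\infty$. Since $\int_{\tau_1}^\infty\varepsilon\,d\tau\le Ck_*^2$, we have

$$
\int_{\tau_1}^\infty\|\mathsf A-\mathsf A_\infty\|\,d\tau\le C .\tag{36}
$$

The limiting system is block triangular. One block is

$$
\delta''+3h_L\delta'+\tfrac12u_{\psi\psi}(\psi_L)\,\delta=0 ,
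$$

and both of its exponents have negative real part. The other block is found by setting $\delta=P_2=0$. Then $Y=\eta n+2\hat\zeta$ and $G_{\hat\zeta}=4(\hat\zeta+n)$, so (29) and (35) reduce to

$$
\hat\zeta'=h_Ln,\qquad n'=-h_Ln .
$$

Thus $\mathsf A_\infty$ has a simple zero eigenvalue and three eigenvalues with negative real part. Its exponential is bounded for positive times. Variation of constants, Gronwall's inequality and (36) give $|Z(\tau)|\le C|Z(\tau_1)|$. The source $(\mathsf A-\mathsf A_\infty)Z$ then decays exponentially, so $Z$ converges to a vector in the kernel of $\mathsf A_\infty$.

Combining the two regimes gives the stability result. *In the range (11), every scalar perturbation satisfies*

$$
\mathcal N_k(\tau)\le C\,\mathcal N_k(\tau_0)\qquad\text{for all }k\neq0\text{ and all }\tau\ge\tau_0 .\tag{37}
$$

*At late times $\delta$, $n$, $P_1$ and $P_2$ tend to zero, and $\hat\zeta$ tends to a constant.* Since $C$ does not depend on $k$, the modes can be summed to give the same estimate in Sobolev norms of any order.

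The other sectors are simpler. The vector part of $g_{ij}$ is pure gauge, and the transverse shift then vanishes by its own equation. Tensor modes obey

$$
\gamma_{ij}''+3h\gamma_{ij}'+\omega_T^2\gamma_{ij}=0,\qquad\omega_T^2=6\alpha\varepsilon\Big(1+\frac{k^4}{a^4M^4}\Big).\tag{38}
$$

The same two steps apply with a single oscillator and limiting exponents $0$ and $-3h_L$. They bound $\gamma_{ij}^2+\gamma_{ij}'^2/(1+\omega_T^2)$ by a uniform multiple of its initial value.

## VI. More general action

With the Cotton term alone, only the tensor modes have $z=3$ scaling. To give this scaling to both scalars, one can use terms that are total spatial derivatives and survive in (2) because they are multiplied by $NB$. Take

$$
\mathcal V=\frac1{M^4}\Big[C_{ij}C^{ij}+\frac18R^{(3)}\Delta R^{(3)}-\Delta^2R^{(3)}+2\mu\,\Delta^2\nabla_ia^i+(2\mu-\eta)\,a_i\Delta^2a^i\Big].\tag{39}
$$

This potential vanishes on flat FRW backgrounds, so Section IV is unchanged. The new terms do not affect the vector and tensor modes.

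For scalar modes, $R^{(3)}=4(k/a)^2\zeta$ and $\nabla_ia^i=-(k/a)^2f$ at first order. In the third and fourth terms of (39) we move $\Delta^2$ onto $NB$. The quadratic part of $-\sqrt g\,NB\mathcal V$ is then $a^3B\,k^6/(a^6M^4)$ times

$$
2\zeta^2+4\zeta(f+\phi)+2\mu f(f+\phi)-(2\mu-\eta)f^2=G .
$$

The only change in (28) is therefore

$$
\varepsilon\ \to\ \varepsilon\Big(1+\frac{k^4}{a^4M^4}\Big).\tag{40}
$$

The proof of (37) used four properties of $\varepsilon$:

- $\varepsilon'/\varepsilon$ and its derivative are uniformly bounded;
- $\hat a^3\sqrt\varepsilon$ is comparable to an increasing function;
- the integral of $\varepsilon^{-1/2}$ before $\tau_1$ is uniformly bounded;
- after $\tau_1$, both $\varepsilon$ and $\varepsilon'/\varepsilon+2h_L$ decay exponentially, with uniformly bounded integrals.

All four survive the replacement (40). *Hence the bound (37) holds for the potential (39) in the same range (11), and all four propagating modes have $\omega^2\propto k^6$ in the ultraviolet.*

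## VII. Discussion

The unification of inflation and late-time acceleration suggested in [3] can be realized, after two changes to the original proposal. With a positive Einstein term the cubic function must be replaced, for example by a quartic or by (23). The projectable lapse must also be replaced by a local one with a gradient term.

The requirements on the background and on the perturbations are compatible. They hold together in the open region

$$
\lambda>1,\qquad\frac{3\lambda-1}2<\mu<4,\qquad0<\eta<\frac{\mu(4-\mu)}2 ,\tag{41}
$$

whose boundary contains the relativistic point $\lambda=\mu=1$, $\eta=0$. At every point of this region, the model (23) with (24) and small $b>0$ has a solution that passes from inflation through deceleration to a de Sitter attractor. This solution has no ghost at any wavelength and satisfies (37).

These results have limits. The bound (37) concerns linear perturbations in vacuum, while matter has been included only in the background attractor result and in (14). The constant in (37) depends on the initial time, which reflects the homogeneous instability that ends inflation. Section III does not cover the higher derivatives of the lapse in (39), and $z=3$ scaling does not by itself establish renormalizability. The hierarchy $H_I/H_L$ is obtained by a choice of parameters. Reheating, the primordial spectra and the strong coupling scale within the region (41) remain to be studied.
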